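\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\upharpoonright}
\newcommand{\Ne}{\mathsf{N}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\Gd}{\mathsf{G}_\delta}
\newcommand{\Fs}{\mathsf{F}_\sigma}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{\Gamma}}

\begin{document}

\title{A short proof of $\sigma$-homogeneity under determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Medini and Vidny\'anszky proved that, under $\AD$, each zero-dimensional separable metrizable space has a countable partition into closed strongly homogeneous subspaces. Their argument relies on the fine structure of the Wadge hierarchy, on a homeomorphism theorem of Steel, and on van Engelen's classification of the homogeneous spaces of low complexity. We give a short proof that uses none of these. Determinacy enters only through the Baire property and one variant of the perfect set game.
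\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our base theory is $\ZF+\DC$, and $\AD$ stands for the Axiom of Determinacy. Every \emph{space} in this article is separable and metrizable.

A space is \emph{homogeneous} if its group of homeomorphisms acts transitively, and \emph{$\sigma$-homogeneous} if countably many homogeneous subspaces cover it. It is \emph{strongly homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. For zero-dimensional spaces, strong homogeneity implies homogeneity (see \cite[1.9.1]{vE}). Our aim is to give a simple proof of the following result, which is \cite[Theorem 8.2]{MV}. Its Borel case is due to Ostrovsky \cite{Os}.

\begin{theorem}[Medini, Vidny\'anszky]\label{theorem_main}
Assume $\AD$, and let $X$ be a zero-dimensional space. Then $X$ has a countable partition into closed strongly homogeneous subspaces. In particular, $X$ is $\sigma$-homogeneous.
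\end{theorem}

The only earlier proof of Theorem \ref{theorem_main} known to us is the one in \cite{MV}. It looks for a clopen subspace of minimal complexity. When this complexity is low, it appeals to van Engelen's classification \cite[Chapter 3]{vE}. When it is high, it uses the analysis of Wadge classes in \cite{CMM1} and \cite{CMM2} (relativization, levels, closure properties) to verify the hypotheses of Steel's theorem \cite[Theorem 2]{St}. That theorem depends in turn on a lemma of Harrington, which makes Wadge reductions injective. Ostrovsky's argument also rests on Wadge ranks and on Steel's theorem. Agostini and Medini \cite{AM} obtained a short proof of $\sigma$-homogeneity for analytic spaces from Harrington's lemma, but their homogeneous pieces need not be closed.

We will avoid Wadge classes by playing a game that produces embeddings in the first place. Color the points of $2^\omega$ according to whether they belong to $X$. If one closed set has no color-preserving embedding into another, the game yields a color-reversing continuous map in the opposite direction, defined off an exceptional set. The key point is that this map can be made to miss any prescribed $\Fs$ set, with good control on the exceptional set (Lemma \ref{lemma_game}). Iterating this leads to families $\II_0,\II_1,\ldots$ of closed sets. If some $\II_n$ contains a non-empty clopen set, then the first such $n$ tells us where $X$ is strongly homogeneous. If not, all exceptional sets are meager, so the color-reversing maps can be composed indefinitely and the Martin--Monk argument applies. Both cases end with the same back-and-forth construction.

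Several ingredients are adaptations of known ideas. The game is a cross between Wadge's game and Davis's perfect set game, and its analysis follows the usual one of the latter (see \cite[Sections 21.A and 21.E]{Ke2}, and \cite{Ke1} for related games in which the exceptional sets are not countable). Lemma \ref{lemma_descent} is a version of the Martin--Monk proof that Wadge reducibility is well-founded (see \cite[Theorem 21.15]{Ke2}). Games were applied to the neighboring problem of rigidity by van Engelen, Miller and Steel \cite{vEMS}. The families $\II_n$ are a stripped-down substitute for the properties considered in \cite[Chapter 3]{vE}. Lemma \ref{lemma_back_and_forth} is a standard construction, of the kind found in \cite{St} and in work of van Engelen, Medvedev and Ostrovsky (see \cite[Theorem 3.1]{AM} and the references given there). The final exhaustion is as in \cite{Os} and \cite{MV}. What we believe to be new is Lemma \ref{lemma_game}, together with its use in Lemmas \ref{lemma_depth} and \ref{lemma_localization}.

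\section{Preliminaries and notation}

We write $Y\approx Z$ when $Y$ and $Z$ are homeomorphic. For $s\in 2^{<\omega}$, let $\Ne_s=\{x\in 2^\omega:s\subseteq x\}$. The Cantor set $2^\omega$ carries its usual metric. The words ``closed'', ``clopen'' and ``nowhere dense'' refer to $2^\omega$ unless another space is mentioned.

We will freely use the Baire category theorem, the Cantor--Bendixson theorem, Brouwer's characterization of $2^\omega$, the complete metrizability of $\Gd$ subsets of $2^\omega$, and the fact that zero-dimensional spaces embed in $2^\omega$ (all in \cite{Ke2}). Let $\BP$ be the assertion that all subsets of $2^\omega$ have the Baire property; it is a consequence of $\AD$ (see \cite[Theorem 33.3]{Je}). The only other result that we need is the following classical extension theorem from \cite{KR}.

\begin{theorem}[Knaster, Reichbach]\label{theorem_extension}
Let $P\approx Q\approx 2^\omega$, and let $R$ and $S$ be closed nowhere dense subsets of $P$ and $Q$ respectively. Then every homeomorphism $R\longrightarrow S$ extends to a homeomorphism $P\longrightarrow Q$.
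\end{theorem}

From now on, $X$ denotes an arbitrary subset of $2^\omega$, and $\chi:2^\omega\longrightarrow 2$ is its characteristic function. We call $\chi(x)$ the \emph{color} of $x$. A set is \emph{monochromatic} if $\chi$ takes at most one value on it. Let $A,B\subseteq 2^\omega$. A function $f:A\longrightarrow B$ \emph{preserves colors on} $E\subseteq A$ if $\chi(f(x))=\chi(x)$ for all $x\in E$. It is a \emph{flip} if it is continuous and $\chi(f(x))\neq\chi(x)$ for all $x\in A$.

\begin{definition}
For closed sets $E$ and $Z$, write $E\preceq Z$ if there is an embedding $e:2^\omega\longrightarrow Z$ that preserves colors on $E$. For a family $\II$ of closed sets, let
\begin{itemize}
\item $\sigma\II=\{\bigcup_{k\in\omega}D_k:D_k\in\II\text{ for each }k\}$,
\item $\II^\ast=\{Z:Z\text{ is closed and }E\not\preceq Z\text{ for some }E\in\II\}$.
\end{itemize}
\end{definition}

Note that $e$ is required to be defined on all of $2^\omega$. Hence $e[E]$ is nowhere dense whenever $E$ is.

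\section{The embedding game}

This section contains the heart of the proof. The simplest instance of the next lemma is $\II=\{\varnothing\}$, where it says that either $E\preceq Z$ or there is a flip from a co-countable subset of $Z$ into $E$.

\begin{lemma}\label{lemma_game}
Assume $\AD$. Let $E$ and $Z$ be closed sets with $E\not\preceq Z$, let $\II$ be a family of closed sets, and let $D\in\sigma\II$. Then there are $C\in\sigma(\II^\ast)$ and a flip $g:Z\setminus C\longrightarrow E\setminus D$.
\end{lemma}
\begin{proof}
Consider the following game, where $V_0=2^\omega$. In round $n$, Player I plays disjoint non-empty clopen sets $V_n^0,V_n^1\subseteq V_n$, Player II answers with $x(n)\in 2$, and we set $V_{n+1}=V_n^{x(n)}$. Player I wins if both of the following conditions hold:
\begin{itemize}
\item $\bigcap_{n\in\omega}V_n=\{y\}$ for some $y\in Z$,
\item $x\notin E$ or $\chi(x)=\chi(y)$.
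\end{itemize}
There are only countably many possible moves, so the game is determined. Given a winning strategy for Player I, the map $x\longmapsto y$ would be injective, and continuous by compactness, so it would witness that $E\preceq Z$. Hence Player II has a winning strategy $\tau$.

By a \emph{position} we mean a finite sequence of complete rounds in which Player II follows $\tau$. For a position $p$ with $n$ rounds, let $s_p\in 2^n$ list the moves of Player II, and let $V_p=V_n$. Write $D=\bigcup_{k\in\omega}D_k$ with each $D_k\in\II$. Call a position $q$ a \emph{$k$-extension} of $p$ if $q$ properly extends $p$, $\diam(V_q)\leq 2^{-k}$ and $\Ne_{s_q}\cap D_k=\varnothing$. Define the closed sets
$$
C_{p,k}=(Z\cap V_p)\setminus\bigcup\{V_q:q\text{ is a $k$-extension of }p\}.
$$

\noindent{\bf Claim.} $D_k\not\preceq C_{p,k}$ for all $p$ and $k$.

Suppose that $e:2^\omega\longrightarrow C_{p,k}$ is an embedding that preserves colors on $D_k$. Let Player I continue from $p$ against $\tau$, keeping $e[\Ne_{s_q}]\subseteq V_q$ at every position $q$ reached. This inclusion holds for $q=p$. At $q$, with $s=s_q$, Player I plays disjoint clopen subsets of $V_q$ that contain the disjoint compact sets $e[\Ne_{s^\frown 0}]$ and $e[\Ne_{s^\frown 1}]$, and lie within distance $2^{-|s|}$ of them.

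Let $x$ be the sequence of moves of Player II in the resulting run. Then $\diam(V_n)\to 0$ and $\bigcap_{n\in\omega}V_n=\{e(x)\}\subseteq Z$. Since $\tau$ wins, $\chi(x)\neq\chi(e(x))$, so $x\notin D_k$. As $D_k$ is closed, every long enough position $q$ of this run is a $k$-extension of $p$. But $e(x)\in V_q\cap C_{p,k}$, which is impossible. $\blacksquare$

There are countably many positions, so the Claim shows that $C=\bigcup_{p,k}C_{p,k}$ belongs to $\sigma(\II^\ast)$. Enumerate the positions in type $\omega$. Given $y\in Z\setminus C$, let $p_0$ be the empty position, and let $p_{k+1}$ be the first $k$-extension $q$ of $p_k$ with $y\in V_q$. Such a $q$ exists because $y\in(Z\cap V_{p_k})\setminus C_{p_k,k}$. Set $g(y)=\bigcup_{k\in\omega}s_{p_k}$.

The sets $V_q$ are clopen, so by induction each $p_k$ is a locally constant function of $y$. Thus $g$ is continuous. The definition of $k$-extension ensures that $g(y)\notin D$, and that the $p_k$ form a run with $\bigcap_{n\in\omega}V_n=\{y\}$. Player II wins this run, hence $g(y)\in E$ and $\chi(g(y))\neq\chi(y)$.
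\end{proof}

\section{The Martin--Monk argument}

Next, we show that one cannot keep finding flips on smaller and smaller Polish spaces.

\begin{lemma}\label{lemma_descent}
Assume $\BP$. Let $\GG$ be a non-empty family of non-empty $\Gd$ subsets of $2^\omega$, such that $G\cap U\in\GG$ whenever $G\in\GG$ and $U$ is a clopen set meeting $G$. Then there is $G\in\GG$ such that no $H\in\GG$ with $H\subseteq G$ admits a flip $H\longrightarrow G$.
\end{lemma}
\begin{proof}
Suppose otherwise. Recursively choose $G_0\supseteq G_1\supseteq\cdots$ in $\GG$, complete compatible metrics $d_n$ on $G_n$, and flips $f_n^1:G_{n+1}\longrightarrow G_n$. Let $f_n^0:G_{n+1}\longrightarrow G_n$ be the inclusion. At stage $n$, shrink $G_{n+1}$ to a small clopen neighborhood of one of its points, so that each of the finitely many sets
$$
S_{m,n}(z)=\big(f_m^{z(m)}\circ\cdots\circ f_n^{z(n)}\big)[G_{n+1}],\qquad\text{where }m\leq n\text{ and }z\in 2^\omega,
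$$
has $d_m$-diameter at most $2^{-n}$.

For fixed $m$ and $z$, these sets are non-empty and decrease with $n$. So their closures in $G_m$ have exactly one common point $x_m(z)$. This point depends only on $z\re[m,\omega)$, and it depends continuously on $z$. By the continuity of $f_m^{z(m)}$,
$$
x_m(z)=f_m^{z(m)}(x_{m+1}(z)).
$$
Therefore $\chi(x_0(z))\equiv z(0)+\cdots+z(m)+\chi(x_{m+1}(z))\pmod 2$ for every $m$. It follows that changing a single coordinate of $z$ changes the color of $x_0(z)$.

Let $T=\{z\in 2^\omega:x_0(z)\in X\}$. By $\BP$, there is $s$ such that one of $\Ne_s\cap T$ and $\Ne_s\setminus T$ is meager. Changing coordinate $|s|$ is a homeomorphism of $\Ne_s$ that exchanges these two sets. So both are meager, contradicting the Baire category theorem.
\end{proof}

\section{Sets of finite depth}

The following families will contain all the exceptional sets that we need.

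\begin{definition}
Define families $\II_n$ of closed sets for $n\in\omega$ as follows:
\begin{itemize}
\item $\II_0=\{\varnothing\}$,
\item $\II_1$ consists of the sets with at most one point,
\item $\II_{n+2}$ consists of the closed sets $Z$ such that $Z\setminus D$ is monochromatic for some $D\in\sigma\II_n$.
\end{itemize}
\end{definition}

Each $\II_n$ contains all closed subsets of its members, and $\II_2$ is the family of monochromatic closed sets. For example, $2^\omega\in\II_3$ if $X$ is countable, and $2^\omega\in\II_4$ if $X$ is $\sigma$-compact.

\begin{lemma}\label{lemma_depth}
Assume $\AD$. Then $\II_n^\ast\subseteq\sigma\II_{n+1}$ for every $n\in\omega$.
\end{lemma}
\begin{proof}
If $\varnothing\not\preceq Z$, then the closed set $Z$ contains no copy of $2^\omega$, so it is countable. This settles the case $n=0$.

For $n=1$, it remains to consider an uncountable closed set $Z$ with $\{a\}\not\preceq Z$ for some point $a$. Write $Z$ as the union of a countable set and a set $P\approx 2^\omega$. Since $2^\omega$ is homogeneous, each point of $P$ is the image of $a$ under some homeomorphism $2^\omega\longrightarrow P$. So no point of $P$ has the color of $a$. Thus $P$ is monochromatic, and $Z\in\sigma\II_2$.

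Now assume the result for $n$, and let $Z\in\II_{n+2}^\ast$. Pick $E\in\II_{n+2}$ with $E\not\preceq Z$, and $D\in\sigma\II_n$ such that $E\setminus D$ is monochromatic. Lemma \ref{lemma_game} gives $C\in\sigma(\II_n^\ast)\subseteq\sigma\II_{n+1}$ and a flip $Z\setminus C\longrightarrow E\setminus D$. Hence $Z\setminus C$ is monochromatic, which shows that $Z\in\II_{n+3}$.
\end{proof}

\section{From embeddings to homeomorphisms}

This section is purely topological. It isolates the condition from which homogeneity will follow.

\begin{definition}
A non-empty clopen set $U$ is \emph{stable} if there are closed nowhere dense sets $D_k$ for $k\in\omega$ such that:
\begin{itemize}
\item $U\setminus\bigcup_{k\in\omega}D_k$ is monochromatic,
\item $D_k\preceq V$ for every $k$ and every non-empty clopen $V\subseteq U$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma_back_and_forth}
Let $U$ be stable, and let $V\subseteq U$ be non-empty and clopen. Then there is a homeomorphism $h:U\longrightarrow V$ with $h[X\cap U]=X\cap V$.
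\end{lemma}
\begin{proof}
Let the sets $D_k$ witness that $U$ is stable.

\noindent{\bf Claim.} Let $n\in\omega$, and let $P,Q\subseteq U$ be non-empty clopen sets. Then there are a homeomorphism $f:P\longrightarrow Q$ and a closed nowhere dense $R\subseteq P$ such that $f$ preserves colors on $R$, $D_n\cap P\subseteq R$ and $D_n\cap Q\subseteq f[R]$.

Both $P\setminus D_n$ and $Q\setminus D_n$ contain non-empty clopen sets. So there are embeddings $a:2^\omega\longrightarrow Q\setminus D_n$ and $b:2^\omega\longrightarrow P\setminus D_n$ that preserve colors on $D_n$. The sets
$$
R=(D_n\cap P)\cup b[D_n\cap Q]\quad\text{and}\quad S=a[D_n\cap P]\cup(D_n\cap Q)
$$
are closed and nowhere dense, and both unions are disjoint. Using $a$ on the first part of $R$ and $b^{-1}$ on the second gives a color-preserving homeomorphism $R\longrightarrow S$. Extend it by Theorem \ref{theorem_extension}. $\blacksquare$

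We will construct homeomorphisms $h_n:U\longrightarrow V$ and closed nowhere dense sets $F_n\subseteq U$ such that, for every $n$:
\begin{enumerate}
\item $h_n$ preserves colors on $F_n$,
\item $F_n\subseteq F_{n+1}$ and $h_{n+1}\re F_n=h_n\re F_n$,
\item $D_n\cap U\subseteq F_{n+1}$ and $D_n\cap V\subseteq h_{n+1}[F_{n+1}]$,
\item $h_{n+1}$ and $h_{n+1}^{-1}$ are uniformly within $2^{-n}$ of $h_n$ and $h_n^{-1}$ respectively.
\end{enumerate}
Start with any homeomorphism $h_0$ and $F_0=\varnothing$. Given $h_n$ and $F_n$, partition $U\setminus F_n$ into sets $P_i$ of the form $\Ne_s$, such that $P_i$ and $Q_i=h_n[P_i]$ have diameter at most $2^{-n}$. Apply the Claim to get $f_i:P_i\longrightarrow Q_i$ and $R_i\subseteq P_i$, and set
$$
h_{n+1}=(h_n\re F_n)\cup\bigcup_i f_i\quad\text{and}\quad F_{n+1}=F_n\cup\bigcup_i R_i.
$$
The set $U\setminus F_{n+1}=\bigcup_i(P_i\setminus R_i)$ is open and dense in $U$. The bijection $h_n^{-1}\circ h_{n+1}$ fixes each point of $F_n$ and maps each $P_i$ homeomorphically onto itself. Since only finitely many $P_i$ have diameter above any given $\varepsilon>0$, this bijection is continuous. So $h_{n+1}$ is a homeomorphism by compactness. Conditions (1)--(4) are immediate from the construction.

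By (4), the maps $h_n$ and $h_n^{-1}$ converge uniformly, and their limits are continuous and inverse to each other. Let $h=\lim_n h_n$ and $F=\bigcup_{n\in\omega}F_n$. By (1) and (2), $h$ preserves colors on $F$. By (2) and (3), if $x\in U\setminus F$ then both $x$ and $h(x)$ lie in the monochromatic set $U\setminus\bigcup_{k\in\omega}D_k$. Hence $h$ preserves colors on all of $U$.
\end{proof}

\section{The main result}

We can now assemble the proof of Theorem \ref{theorem_main}.

\begin{lemma}\label{lemma_localization}
Assume $\AD$. Then there is a stable set.
\end{lemma}
\begin{proof}
Let $\II=\bigcup_{n\in\omega}\II_n$.

\noindent{\bf Case 1:} Some member of $\II$ has non-empty interior.

Let $n$ be least such that $\II_n$ contains a non-empty clopen set $U$. Then $n\geq 2$, and all members of $\II_{n-2}$ and $\II_{n-1}$ are nowhere dense. Pick $D_k\in\II_{n-2}$ for $k\in\omega$ such that $U\setminus\bigcup_{k\in\omega}D_k$ is monochromatic. If $D_k\not\preceq V$ for some $k$ and some non-empty clopen $V$, then $V\in\sigma\II_{n-1}$ by Lemma \ref{lemma_depth}, contradicting the Baire category theorem. So $U$ is stable.

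\noindent{\bf Case 2:} Every member of $\II$ is nowhere dense.

In this case Lemma \ref{lemma_descent} applies to the family
$$
\GG=\{W\setminus D:W\text{ is a non-empty clopen set and }D\in\sigma\II\}.
$$
Let $G=W\setminus D$ be the set that it provides. We claim that $W\preceq V$ for every non-empty clopen $V\subseteq W$. If this fails for $V$, then Lemma \ref{lemma_game} gives $C\in\sigma(\II^\ast)$ and a flip $V\setminus C\longrightarrow G$. Since $\II^\ast=\bigcup_{n\in\omega}\II_n^\ast$, Lemma \ref{lemma_depth} shows that $C\in\sigma\II$. So $H=V\setminus(C\cup D)$ belongs to $\GG$, is contained in $G$, and admits a flip into $G$. This contradicts the choice of $G$.

By $\BP$, there are a non-empty clopen $U\subseteq W$ and closed nowhere dense sets $D_k\subseteq U$ such that $U\setminus\bigcup_{k\in\omega}D_k$ is monochromatic. For each non-empty clopen $V\subseteq U$, an embedding witnessing $W\preceq V$ also witnesses $D_k\preceq V$. So $U$ is stable.
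\end{proof}

\begin{lemma}\label{lemma_clopen}
Assume $\AD$. Then every non-empty $X\subseteq 2^\omega$ has a non-empty clopen subspace that is strongly homogeneous.
\end{lemma}
\begin{proof}
If $X$ has an isolated point, take that singleton. Otherwise the closure of $X$ is homeomorphic to $2^\omega$, so we may assume that $X$ is dense in $2^\omega$. Let $U$ be stable, and let $Y=X\cap U$. By Lemma \ref{lemma_back_and_forth}, $X\cap V\approx Y$ for every non-empty clopen $V\subseteq U$.

If $Y=U$, then $Y\approx 2^\omega$ is strongly homogeneous. Otherwise, pick $z\in U\setminus Y$. Partitioning $U\setminus\{z\}$ into infinitely many non-empty clopen sets shows that $Y\approx\omega\times Y$. Every non-empty open subset of $U$ is a disjoint union of $m$ non-empty clopen sets for some $1\leq m\leq\omega$, so its intersection with $X$ is homeomorphic to $m\times Y\approx m\times\omega\times Y\approx Y$. Thus every non-empty open subspace of $Y$ is homeomorphic to $Y$.
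\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
We may assume that $X\subseteq 2^\omega$. Enumerate $2^{<\omega}$ in type $\omega$. By recursion on $\alpha$, let $X_\alpha=X\setminus\bigcup_{\beta<\alpha}\Ne_{s_\beta}$ and, if $X_\alpha\neq\varnothing$, let $s_\alpha$ be the first $s$ such that $X_\alpha\cap\Ne_s$ is non-empty and strongly homogeneous. There is such an $s$ by Lemma \ref{lemma_clopen}, because strong homogeneity passes to clopen subspaces. The $s_\alpha$ are pairwise distinct, so $X_\delta=\varnothing$ for some countable $\delta$. The sets $X_\alpha\cap\Ne_{s_\alpha}$ for $\alpha<\delta$ are closed in $X$, and they form the required partition.
\end{proof}

\section{Final remarks}

Like the original proof (see \cite[Theorem 13.1]{MV}), ours needs determinacy only at the level of $X$. Let $\bG$ be a class of subsets of Polish spaces that contains the Borel sets and is closed under complements, finite unions and Borel preimages. Assume that games on $\omega$ with payoff in $\bG$ are determined. Then the members of $\bG$ have the Baire property, by the Banach--Mazur game. If $X\in\bG$, then the payoff set in Lemma \ref{lemma_game}, the set $T$ in Lemma \ref{lemma_descent}, and the sets that replace $X$ in Lemma \ref{lemma_clopen} and in the final recursion all belong to $\bG$. So the conclusion of Theorem \ref{theorem_main} holds for every $X\subseteq 2^\omega$ in $\bG$. This gives Ostrovsky's theorem in $\ZFC$, by Borel determinacy, and the projective case under Projective Determinacy.

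The proof never identifies the strongly homogeneous pieces that it produces, and this is the source of its economy. For the classification of such spaces, which does use the theory avoided here, see \cite{vE} in the Borel case and \cite{Me} under determinacy.

\begin{thebibliography}{CMM2}

\bibitem[AM]{AM}\textsc{C. Agostini, A. Medini.} Every finite-dimensional analytic space is $\sigma$-homogeneous. arXiv:2403.14378.

\bibitem[CMM1]{CMM1}\textsc{R. Carroy, A. Medini, S. M\"uller.} Every zero-dimensional homogeneous space is strongly homogeneous under determinacy. \emph{J. Math. Log.} \textbf{20:3} (2020), 2050015.

\bibitem[CMM2]{CMM2}\textsc{R. Carroy, A. Medini, S. M\"uller.} Constructing Wadge classes. \emph{Bull. Symb. Log.} \textbf{28:2} (2022), 207--257.

\bibitem[vE]{vE}\textsc{A. J. M. van Engelen.} \emph{Homogeneous zero-dimensional absolute Borel sets.} CWI Tract, 27. Centrum voor Wiskunde en Informatica, Amsterdam, 1986.

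\bibitem[vEMS]{vEMS}\textsc{F. van Engelen, A. W. Miller, J. Steel.} Rigid Borel sets and better quasiorder theory. \emph{Contemp. Math.} \textbf{65} (1987), 199--222.

\bibitem[Je]{Je}\textsc{T. Jech.} \emph{Set theory.} Third millennium edition. Springer-Verlag, Berlin, 2003.

\bibitem[Ke1]{Ke1}\textsc{A. S. Kechris.} On a notion of smallness for subsets of the Baire space. \emph{Trans. Amer. Math. Soc.} \textbf{229} (1977), 191--207.

\bibitem[Ke2]{Ke2}\textsc{A. S. Kechris.} \emph{Classical descriptive set theory.} Graduate Texts in Mathematics, 156. Springer-Verlag, New York, 1995.

\bibitem[KR]{KR}\textsc{B. Knaster, M. Reichbach.} Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies. \emph{Fund. Math.} \textbf{40} (1953), 180--193.

\bibitem[Me]{Me}\textsc{A. Medini.} A complete classification of the zero-dimensional homogeneous spaces under determinacy. arXiv:2312.10735.

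\bibitem[MV]{MV}\textsc{A. Medini, Z. Vidny\'anszky.} Zero-dimensional $\sigma$-homogeneous spaces. arXiv:2107.07747, version dated July 17, 2023.

\bibitem[Os]{Os}\textsc{A. Ostrovsky.} $\sigma$-homogeneity of Borel sets. \emph{Arch. Math. Logic} \textbf{50:5-6} (2011), 661--664.

\bibitem[St]{St}\textsc{J. R. Steel.} Analytic sets and Borel isomorphisms. \emph{Fund. Math.} \textbf{108:2} (1980), 83--88.

\end{thebibliography}

\end{document}
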